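\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Gs}{\mathrm{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qbin}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

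\title[Gauss sums of classical groups]{On Gauss sums attached to irreducible representations of finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We evaluate the Gauss sum $\sum_{g} \psi(\tr g)\pi(g)$ of Saito--Shinoda \cite{SS00} for every irreducible representation $\pi$ of a finite symplectic, special orthogonal or unitary group, in every rank and characteristic. The answer is a product of ratios of determinants, which are read off from the Lusztig parameter of $\pi$ and evaluated at the Frobenius eigenvalues of twisted Kloosterman sums. For cuspidal unipotent representations of symplectic groups, the determinant factors completely. The formula holds more generally for any multiplicative function of the characteristic polynomial. The proof relies on Lusztig's multiplicity formulas \cite{Lu84}.
\end{abstract}

\maketitle
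\tableofcontents

\section{Introduction}

Exponential sums over matrix groups describe how traces and characteristic polynomials are distributed. Their twists by irreducible representations are the Fourier coefficients of the trace, and they give the eigenvalues of the Cayley graphs defined by prescribing it.

Let $\F$ be a finite field with $q$ elements and characteristic $p$, and let $\psi \colon \F \to \C^{\times}$ be a non-trivial additive character. Let $G$ be a group of matrices over $\F$ and let $\pi$ be an irreducible representation of $G$. By Schur's lemma, there is a number $\Gs(\pi,\psi)$ such that
$$\sum_{g \in G} \psi(\tr g)\,\pi(g) = \Gs(\pi,\psi) \cdot \mathrm{id}_{\pi}.$$
For a unitary group, $\tr g$ means the trace of $g$ as an $\F$-linear map.

For $G = \GL_n(\F)$, Kondo \cite{Ko63} showed in 1963 that $\Gs(\pi,\psi)$ is a product of abelian Gauss sums, up to a sign and a power of $q$. For the other classical groups, the case of one-dimensional $\pi$ was treated by Kim and Lee in a series of papers, among them \cite{KL96, Ki98a, Ki98b}. For trivial $\pi$, their answers are polynomials in the Kloosterman sum
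$$K = \sum_{t \in \F^{\times}} \psi(t + t^{-1}).$$

Saito and Shinoda \cite{SS00} took up the problem of computing $\Gs(\pi,\psi)$ for arbitrary $\pi$. They evaluated the analogous sums for Deligne--Lusztig virtual characters, and treated the unipotent characters of $\Sp_4(\F)$. Their results show that, unlike Kondo's sum, $\Gs(\pi,\psi)$ varies inside a Lusztig series. Yost-Wolff and Zelingher \cite{YZ25} recently evaluated a different sum, which comes from the doubling method \cite{GZ26} and is constant on Lusztig series. To our knowledge, no closed formula for $\Gs(\pi,\psi)$ has been given for general $\pi$.

In this paper, we give such a formula. Let $G$ be one of $\Sp_{2n}(\F)$, $\SO_{2n+1}(\F)$, $\SO^{\pm}_{2n}(\F)$ and $\Un_n(\F)$. Lusztig attaches to $\pi$ a semisimple element $s$ of the dual group, together with a label for each orbit $a$ of eigenvalues of $s$. The label is a symbol $\Sigma_a$ if $G$ is not unitary and $a$ is $\{1\}$ or $\{-1\}$, and we then call $a$ \emph{exceptional}. Otherwise the label is a partition $\lambda_a$, and we call $a$ \emph{ordinary}. An ordinary orbit has a degree $d_a$ and a sign $\epsilon_a$, and we put $z_a = \epsilon_a q^{d_a}$.

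\begin{theorem}[Theorem \ref{thm:main}, Proposition \ref{prop:kloosterman}]\label{thm:intro}
For every irreducible representation $\pi$ of $G$,
$$\Gs(\pi,\psi) = \kappa_G\, \varepsilon_{\bG} |G|_p
\prod_{a \text{ ordinary}} \frac{s_{\lambda_a'}(Y_a,\, z_a^{-1}Y_a,\, z_a^{-2}Y_a, \dots)}{s_{\lambda_a'}(1,\, z_a^{-1},\, z_a^{-2}, \dots)}
\prod_{a \text{ exceptional}} \frac{\Delta_{\Sigma_a}(X_a, Y_a)}{\Delta_{\Sigma_a}(0, \one)}.$$
Here $\kappa_G = \psi(1)$ for $\SO_{2n+1}$ and $\kappa_G = 1$ otherwise, $\varepsilon_{\bG}$ is the sign of Section \ref{subsec:groups}, $s_{\lambda'}$ is a Schur function, and $\Delta_{\Sigma}$ is the determinant \eqref{eq:delta}. For each $a$, the variables $Y_a$ (together with $X_a$, if $a$ is exceptional) are, up to sign, the two Frobenius eigenvalues of a Kloosterman sum twisted by $a$.
\end{theorem}

The determinants can be analyzed further. For the cuspidal unipotent representations we obtain a product formula.

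\begin{theorem}[Theorem \ref{thm:cuspidal}]\label{thm:intro-cuspidal}
Let $n = r(r+1)$ and let $\pi$ be the cuspidal unipotent representation of $\Sp_{2n}(\F)$. Then
$$\Gs(\pi,\psi) = q^{n^2} \prod_{j=0}^{r-1} \left(K^2 - (q^{j+1} + q^{-j})^2\right)^{r-j}.$$
\end{theorem}

The proof has two ingredients. The first is the reduction to maximal tori of Saito--Shinoda. As in \cite{YZ25}, we apply it after extending the kernel by zero to a group with connected center. It expresses $\Gs(\pi,\psi)$ as a weighted average over a Weyl group. The second is the observation that the signs in Lusztig's Fourier matrix are the signs of a Laplace expansion, so that the average becomes a single determinant. The reduction to tori and the multiplicity formulas are known. Our contribution is the closed evaluation and its consequences.

The argument applies to every multiplicative function of the characteristic polynomial, and we prove it in that generality. For trivial $\pi$, such sums are usually studied by cycle index methods, see \cite{Fu99, GR21}. Symmetric functions of Kloosterman eigenvalues appear in \cite{Ze} in the evaluation of matrix Kloosterman sums.

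We also find the leading term of $\Gs(\pi,\psi)$ for large $q$ when $s$ has no exceptional orbit, and in particular for all unitary groups (Theorem \ref{thm:size}). We do not determine the leading term for a general symbol.

The paper is organized as follows. Section \ref{sec:preliminaries} collects what we need about tori, Deligne--Lusztig theory and symmetric functions. Section \ref{sec:gauss} is the main part of the paper. There we define the sums, reduce them to tori, prove the general formula, and specialize it to the trace. Appendix \ref{appendix} evaluates the one-variable sums that occur.

\section{Preliminaries}\label{sec:preliminaries}

Let $\F_k$ be the extension of $\F$ of degree $k$ in a fixed algebraic closure $\overline{\F}$, and let $\psi_k = \psi \circ \tr_{\F_k/\F}$. We write algebraic groups in bold and their groups of $\F$-points in ordinary type.

\subsection{Classical groups}\label{subsec:groups}

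Let $\bG$ be one of the connected groups $\Sp_{2n}$, $\SO_{2n+1}$, $\SO_{2n}^{\pm}$ and $\Un_n$. When $p=2$, we take $\SO^{\pm}_{2n}$ to be the identity component of the orthogonal group, and we omit $\SO_{2n+1}$, whose group of points is then $\Sp_{2n}(\F)$. For a reductive group $\bH$ of $\F$-rank $r$, put $\varepsilon_{\bH} = (-1)^r$. We write $N_p$ and $N_{p'}$ for the $p$-part and the prime-to-$p$ part of an integer $N$.

To each $g \in G$ we attach an effective $\F$-rational divisor $\dv g$ of degree $n$ on a curve $\mathcal{C}$.
\begin{itemize}
\item If $\bG \ne \Un_n$, the eigenvalues of $g$ are $t_1^{\pm 1}, \dots, t_n^{\pm 1}$, with an additional $1$ for $\SO_{2n+1}$. We take $\mathcal{C} = \mathbb{A}^1$ and $\dv g = \sum_i [t_i + t_i^{-1}]$.
\item If $\bG = \Un_n$, let $t_1, \dots, t_n$ be the eigenvalues of $g \in \GL_n(\F_2)$. We take $\mathcal{C} = \Un_1$, on which Frobenius acts by $t \mapsto t^{-q}$, and $\dv g = \sum_i [t_i]$.
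\end{itemize}
This divisor carries the same information as the characteristic polynomial of $g$.

\subsection{Rational tori}\label{subsec:tori}

For $k \ge 1$ and $\delta = \pm 1$, let $C_k^{\delta} \subset \overline{\F}^{\times}$ be the cyclic group of order $q^k - \delta$. For $\bG = \Un_n$ we only use $\delta = (-1)^k$. An element $t \in C_k^{\delta}$ gives a point of $\mathcal{C}(\F_k)$, namely $t$ in the unitary case and $t + t^{-1}$ otherwise. Let $[t]_k$ be the sum of the first $k$ Frobenius conjugates of this point.

If $\bT$ is a rational maximal torus of $\bG$, then $T \cong \prod_i C_{k_i}^{\delta_i}$ with $\sum_i k_i = n$, in such a way that
\begin{equation}\label{eq:torus}
\dv\,(t_i)_i = \sum_i [t_i]_{k_i}, \qquad \varepsilon_{\bT} = \prod_i (-\delta_i).
\end{equation}
The dual torus has the same decomposition.

Fix an isomorphism $\iota \colon (\mathbb{Q}/\mathbb{Z})_{p'} \to \overline{\F}^{\times}$. Then $C_k^{\delta}$ has the generator $\iota\left(1/(\delta q^k - 1)\right)$. Duality attaches to $\alpha \in C_k^{\delta}$ the character $\theta_{\alpha}$ of $C_k^{\delta}$ that sends this generator to $\exp(2\pi i\, \iota^{-1}(\alpha))$. The norm map $C_{dk}^{\epsilon^k} \to C_d^{\epsilon}$ raises to the power $((\epsilon q^d)^k - 1)/(\epsilon q^d - 1)$, so it preserves our generators. Hence, for $\alpha \in C_d^{\epsilon}$, the character $\theta_{\alpha}$ of $C_{dk}^{\epsilon^k}$ is the pullback under the norm of the character $\theta_{\alpha}$ of $C_d^{\epsilon}$.

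\subsection{Deligne--Lusztig theory}\label{subsec:dl}

A class function is \emph{uniform} if it is a linear combination of Deligne--Lusztig characters $R_T(\theta)$.

\begin{proposition}[{\cite[Section 7]{DL76}, \cite[Chapter 12]{DM91}, \cite[Theorem 1.2]{SS00}}]\label{prop:uniform}
Let $\bH$ be a connected reductive group over $\F$.
\begin{enumerate}
\item A class function $f$ on $H$ that depends only on the semisimple part is uniform, and
$$\sum_{h \in H} R_T(\theta)(h) f(h) = \frac{|H|}{|T|} \sum_{t \in T} \theta(t) f(t).$$
\item The indicator function of the identity is uniform, and $R_T(\theta)(1) = \varepsilon_{\bH} \varepsilon_{\bT} |H|_{p'}/|T|$.
\end{enumerate}
\end{proposition}

\subsubsection{Centralizers}\label{subsubsec:centralizers}

Let $s$ be a semisimple element of the dual group $G^{*}$, and from now on let $\bH$ be its connected centralizer. We group the eigenvalues of $s$ into orbits. In the unitary case these are orbits under $\alpha \mapsto \alpha^{-q}$, and otherwise they are orbits under $\alpha \mapsto \alpha^q$ and $\alpha \mapsto \alpha^{-1}$. Then $\bH = \prod_a \bH_a$, with factors as follows.

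Let $a$ be an ordinary orbit, and let $\alpha \in a$. In the unitary case, put $d_a = |a|$ and $\epsilon_a = (-1)^{d_a}$. Otherwise, let $d_a$ be the degree of $\alpha + \alpha^{-1}$ over $\F$, and define $\epsilon_a = \pm 1$ by $\alpha^{q^{d_a}} = \alpha^{\epsilon_a}$. In both cases $\alpha \in C_{d_a}^{\epsilon_a}$. The group $H_a$ is a general linear group (if $\epsilon_a = 1$) or a unitary group (if $\epsilon_a = -1$) of some rank $m_a$ over $\F_{d_a}$. We let $\cW_a$ be the symmetric group $\mathfrak{S}_{m_a}$.

If $a$ is exceptional, then $\bH_a$ is a symplectic or special orthogonal group of some rank $m_a$. Let $W_m$ be the group of signed permutations of $m$ letters. If $\bH_a = \SO_{2m_a}^{\epsilon}$, we let $\cW_a$ be the set of elements of $W_{m_a}$ whose cycle signs have product $\epsilon$. Otherwise we let $\cW_a = W_{m_a}$.

Each $w \in \cW = \prod_a \cW_a$ determines a rational maximal torus of $\bH$, which contains $s$. By duality we obtain a torus $\bT_w \subset \bG$ and a character $\theta_w$ of $T_w$. The pair $(T_w, \theta_w)$ is a product over the cycles of $w$:
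\begin{itemize}
\item a cycle of length $k$ at an ordinary orbit $a \ni \alpha$ contributes $\bigl(C_{d_a k}^{\epsilon_a^k}, \theta_{\alpha}\bigr)$;
\item a cycle of length $k$ and sign $\delta$ at an exceptional orbit $\{\alpha\}$ contributes $(C_k^{\delta}, \theta_{\alpha})$.
\end{itemize}
For a unipotent character $\rho = \bigotimes_a \rho_a$ of $H$, let $m_{\rho}(w)$ be its multiplicity in the unipotent Deligne--Lusztig character of $H$ of type $w$. Thus $m_{\rho}(w) = \prod_a m_{\rho_a}(w_a)$.

\subsubsection{Lusztig parameters}

Choose a regular embedding $\bG \subset \widetilde{\bG}$, so that $\widetilde{\bG}$ has connected center and the same derived group as $\bG$, see \cite[Section 1.7]{GM20}. Let $\widetilde{\bT}_w$ be the maximal torus of $\widetilde{\bG}$ containing $\bT_w$. A semisimple element $\tilde{s} \in \widetilde{G}^{*}$ with image $s$ determines extensions $\tilde{\theta}_w$ of $\theta_w$ to $\widetilde{T}_w$. Write $R_w$ for the Deligne--Lusztig character of $\widetilde{G}$ attached to $(\widetilde{\bT}_w, \tilde{\theta}_w)$. We use Lusztig's Jordan decomposition in the following form.

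\begin{theorem}[{\cite[Theorem 4.23]{Lu84}, see also \cite[Section 2.6]{GM20}}]\label{thm:jordan}
Let $\tilde{\pi}$ be an irreducible representation of $\widetilde{G}$ in the Lusztig series of $\tilde{s}$. There is a unipotent character $\rho$ of $H$ such that the orthogonal projection of the character of $\tilde{\pi}$ to the space of uniform functions is
$$\pm \frac{1}{|\cW|} \sum_{w \in \cW} m_{\rho}(w) R_w.$$
\end{theorem}

If $\pi$ is an irreducible constituent of $\tilde{\pi}|_G$, we call such a pair $(s,\rho)$ a \emph{Lusztig parameter} of $\pi$. Every irreducible representation of $G$ has one.

\subsubsection{Unipotent characters}\label{subsubsec:unipotent}

If $a$ is ordinary, then $\rho_a$ is labelled by a partition $\lambda_a$ of $m_a$, and $m_{\rho_a} = \pm\chi^{\lambda_a}$, where $\chi^{\lambda}$ is the irreducible character of the symmetric group \cite{LS77}. The partition $(m_a)$ labels the trivial character.

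If $a$ is exceptional, then $\rho_a$ is labelled by a \emph{symbol} \cite{Lu77}. We represent it by a pair $\Sigma = (Z^+, Z^-)$ of finite sets of non-negative integers with $|Z^+| \ge |Z^-|$. The \emph{defect} $|Z^+| - |Z^-|$ is odd in types $B$ and $C$. It is $0$ modulo $4$ for $\SO^+_{2m}$ and $2$ modulo $4$ for $\SO^-_{2m}$.

List the elements of $Z^+ \sqcup Z^-$ as $b_1 \le \dots \le b_L$, and put $\sigma_i = \pm 1$ if $b_i$ comes from $Z^{\pm}$. Put $u = \lceil L/2 \rceil$ and $v = \lfloor L/2 \rfloor$. The rank of the group is
$$m = \sum_{i} b_i - \binom{u}{2} - \binom{v}{2}.$$
Call a set $J \subset \{1, \dots, L\}$ of size $v$ \emph{admissible} if it contains exactly one of the two positions of each repeated entry. It determines partitions $\lambda_J$ and $\mu_J$, of total size $m$, by
$$\{b_i : i \notin J\} = \{\lambda_{J,l} + u - l : 1 \le l \le u\}, \qquad \{b_i : i \in J\} = \{\mu_{J,l} + v - l : 1 \le l \le v\}.$$
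Let $\varphi_{\lambda,\mu}$ denote the irreducible characters of $W_m$, labelled so that $\varphi_{(m),\emptyset}$ is trivial.

The \emph{special symbol} with entries $b_i$ places them alternately in its two rows. Let $M$ be the set of unrepeated entries whose row in $\Sigma$ differs from their row in the special symbol. Define $N_J$ in the same way for the symbol whose second row is $\{b_i : i \in J\}$.

\begin{theorem}[{\cite[Chapter 4 and Theorem 4.23]{Lu84}}]\label{thm:fourier}
Let $\rho_a$ have symbol $\Sigma$. There is a constant $c \ne 0$ such that for every class function $F$ on $W_m$,
$$\sum_{w \in \cW_a} m_{\rho_a}(w) F(w) = c \sum_{J \text{ admissible}} (-1)^{|M \cap N_J|} \sum_{w \in W_m} \varphi_{\lambda_J, \mu_J}(w) F(w).$$
\end{theorem}

Testing against class functions of $W_m$ lets us treat all types at once. In particular, the statement covers both characters attached to a symbol with $Z^+ = Z^-$.

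\subsection{Symmetric functions}\label{subsec:symmetric}

We write $p_k$, $e_k$ and $s_{\lambda}$ for power sums, elementary symmetric functions and Schur functions, with $e_k = 0$ for $k < 0$. The partition conjugate to $\lambda$ is $\lambda'$.

A \emph{specialization} $Y$ is a homomorphism from the ring of symmetric functions to $\C$. It is determined by the numbers $p_k(Y)$, which may be arbitrary. An absolutely summable multiset of complex numbers gives a specialization. We write $0$ for the empty multiset and $\one$ for $\{1\}$. For $|z| > 1$, define $Y^{(z)}$ by
$$p_k(Y^{(z)}) = \frac{p_k(Y)}{1 - z^{-k}}.$$
If $Y$ is a multiset, then $Y^{(z)}$ is the union of $Y, z^{-1}Y, z^{-2}Y, \dots$.

We will use the following identities, in which the products run over the cycles of $w$, of length $k$ and sign $\delta$:
\begin{align}
\frac{1}{m!} \sum_{w \in \mathfrak{S}_m} \chi^{\lambda}(w) \prod \bigl(-p_k(A)\bigr) &= (-1)^m s_{\lambda'}(A), \label{eq:frobenius-a}\\
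\frac{1}{|W_m|} \sum_{w \in W_m} \varphi_{\lambda,\mu}(w) \prod \bigl(-p_k(A) - \delta p_k(B)\bigr) &= (-1)^m s_{\lambda'}(A)\, s_{\mu'}(B), \label{eq:frobenius-b}\\
\det\bigl(e_{\lambda_i - i + j}\bigr)_{i,j} &= s_{\lambda'}. \label{eq:jacobi-trudi}
\end{align}
The first two are the Frobenius character formulas, composed with the involution $p_k \mapsto -p_k$. See \cite[Chapter I, Sections 3 and 7 and Appendix B]{Ma95}.

\section{Gauss sums of classical groups}\label{sec:gauss}

In this section we define sums attached to multiplicative functions of the characteristic polynomial. We reduce them to tori and evaluate them. We then return to the trace.

\subsection{Definition}\label{subsec:definition}

Let $\Lambda$ be a complex-valued function on the effective $\F$-rational divisors of $\mathcal{C}$, with $\Lambda(0) = 1$ and $\Lambda(D + D') = \Lambda(D)\Lambda(D')$. For an irreducible representation $\pi$ of $G$, define $\Gs(\pi,\Lambda) \in \C$ by
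$$\sum_{g \in G} \Lambda(\dv g)\, \pi(g) = \Gs(\pi,\Lambda) \cdot \mathrm{id}_{\pi}.$$
For $\alpha \in C_k^{\delta}$, define the one-variable sum
$$K_k^{\delta}(\alpha) = \sum_{t \in C_k^{\delta}} \theta_{\alpha}(t)\, \Lambda([t]_k).$$
It depends only on the orbit of $\alpha$. We record these sums as specializations. For an ordinary orbit $a \ni \alpha$, define $Y_a$ by
\begin{equation}\label{eq:y-ordinary}
K_{d_a k}^{\epsilon_a^k}(\alpha) = -\epsilon_a^k\, p_k(Y_a) \qquad (k \ge 1).
\end{equation}
For an exceptional orbit $a = \{\alpha\}$, define $X_a$ and $Y_a$ by
\begin{equation}\label{eq:y-exceptional}
K_k^{\delta}(\alpha) = -p_k(X_a) - \delta\, p_k(Y_a) \qquad (k \ge 1,\ \delta = \pm 1).
\end{equation}

\subsection{Reduction to tori}\label{subsec:reduction}

Let $(s,\rho)$ be a Lusztig parameter of $\pi$. For $w \in \cW$, put
$$K(w) = \sum_{t \in T_w} \theta_w(t)\, \Lambda(\dv t).$$

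\begin{proposition}\label{prop:average}
We have
$$\Gs(\pi,\Lambda) = \varepsilon_{\bG} |G|_p \cdot \frac{\sum_{w \in \cW} m_{\rho}(w)\, K(w)/|T_w|}{\sum_{w \in \cW} m_{\rho}(w)\, \varepsilon_{\bT_w}/|T_w|},$$
and the denominator is non-zero.
\end{proposition}

\begin{proof}
Define $\Phi$ on $\widetilde{G}$ by $\Phi(g) = \Lambda(\dv g)$ for $g \in G$ and $\Phi(g) = 0$ otherwise. Over $\overline{\F}$, the group $\widetilde{\bG}$ is the product of $\bG$ and its own center, so $\Phi$ is a class function. Every unipotent element of $\widetilde{G}$ lies in $G$, so $\Phi$ depends only on the semisimple part.

Let $\tilde{\pi}$ be as in Theorem \ref{thm:jordan}, and let $\xi$ be its character. The operator $\sum_g \Phi(g)\tilde{\pi}(g)$ is a scalar. Restricting it to $\pi$ shows that this scalar is $\Gs(\pi,\Lambda)$. Thus
$$\Gs(\pi,\Lambda) = \frac{1}{\xi(1)} \sum_{g \in \widetilde{G}} \xi(g) \Phi(g).$$
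By Proposition \ref{prop:uniform}, neither the sum nor $\xi(1)$ changes when we replace $\xi$ by its uniform projection. The same proposition gives
$$\sum_{g \in \widetilde{G}} R_w(g) \Phi(g) = \frac{|\widetilde{G}|}{|\widetilde{T}_w|} K(w), \qquad R_w(1) = \varepsilon_{\widetilde{\bG}}\, \varepsilon_{\widetilde{\bT}_w} \frac{|\widetilde{G}|_{p'}}{|\widetilde{T}_w|}.$$
The torus $\widetilde{\bT}_w/\bT_w$ is isomorphic to $\widetilde{\bG}/\bG$. Hence $|\widetilde{T}_w|/|T_w|$ is independent of $w$, and $\varepsilon_{\widetilde{\bG}}\, \varepsilon_{\widetilde{\bT}_w} = \varepsilon_{\bG}\, \varepsilon_{\bT_w}$. Also $|\widetilde{G}|_p = |G|_p$. The formula follows from Theorem \ref{thm:jordan}, and its denominator is a non-zero multiple of $\xi(1)$.
\end{proof}

\subsection{The determinant formula}\label{subsec:determinant}

Given specializations $X$ and $Y$, define $A$ and $B$ by
\begin{equation}\label{eq:ab}
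p_k(A) = \frac{q^k p_k(X) + p_k(Y)}{q^{2k} - 1}, \qquad p_k(B) = \frac{p_k(X) + q^k p_k(Y)}{q^{2k} - 1}.
\end{equation}
For multisets, this means that
$$A = (q^{-1}X,\, q^{-2}Y,\, q^{-3}X,\, q^{-4}Y, \dots), \qquad B = (q^{-1}Y,\, q^{-2}X,\, q^{-3}Y,\, q^{-4}X, \dots).$$
For a symbol $\Sigma$, with the notation of Section \ref{subsubsec:unipotent}, define the $L \times L$ determinant
\begin{equation}\label{eq:delta}
\Delta_{\Sigma}(X,Y) = \det \Bigl( \bigl(e_{b_i - j}(A)\bigr)_{0 \le j < u} \ \Big|\ \bigl(\sigma_i\, e_{b_i - j}(B)\bigr)_{0 \le j < v} \Bigr)_{1 \le i \le L}.
\end{equation}

\begin{lemma}\label{lem:laplace}
Let $a$ be exceptional and let $\rho_a$ have symbol $\Sigma$. There is a constant $c' \ne 0$ such that, for all specializations $X$ and $Y$,
$$\sum_{w \in \cW_a} m_{\rho_a}(w) \prod \frac{-p_k(X) - \delta p_k(Y)}{q^k - \delta} = c'\, \Delta_{\Sigma}(X,Y),$$
where the product runs over the cycles of $w$.
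\end{lemma}

\begin{proof}
By \eqref{eq:ab}, the factor attached to a cycle equals $-p_k(A) - \delta p_k(B)$. By Theorem \ref{thm:fourier} and \eqref{eq:frobenius-b}, the left hand side is therefore a non-zero constant times
\begin{equation}\label{eq:family-sum}
\sum_{J \text{ admissible}} (-1)^{|M \cap N_J|}\, s_{\lambda_J'}(A)\, s_{\mu_J'}(B).
\end{equation}

Now expand \eqref{eq:delta} along its last $v$ columns. The terms are indexed by sets $J$ of $v$ rows. If $J$ is not admissible, then one of the two minors has two proportional rows, and the term vanishes. If $J$ is admissible, then \eqref{eq:jacobi-trudi} evaluates both minors. We obtain
\begin{equation}\label{eq:laplace}
\Delta_{\Sigma}(X,Y) = \pm \sum_{J \text{ admissible}} \Bigl(\prod_{i \in J} \eta_i\Bigr) s_{\lambda_J'}(A)\, s_{\mu_J'}(B), \qquad \eta_i = (-1)^i \sigma_i.
\end{equation}

It remains to compare signs. The two positions of a repeated entry are adjacent and have opposite values of $\sigma_i$, so they have the same value of $\eta_i$. Hence the repeated entries contribute a sign that does not depend on $J$. On the unrepeated entries, $\eta_i$ takes one value on $M$ and the opposite value off $M$. Let $V_J$ be the set of unrepeated entries with positions in $J$. Its size does not depend on $J$, so $\prod_{i \in J} \eta_i$ is a fixed sign times $(-1)^{|M \cap V_J|}$. Finally, the symmetric difference of $V_J$ and $N_J$ is the set of unrepeated entries in the second row of the special symbol, and this set does not depend on $J$. Therefore \eqref{eq:family-sum} and \eqref{eq:laplace} agree up to a fixed sign.
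\end{proof}

We can now prove the general formula.

\begin{theorem}\label{thm:main}
Let $\pi$ be an irreducible representation of $G$ with Lusztig parameter $(s,\rho)$, and let $\lambda_a$ or $\Sigma_a$ be the label of $\rho_a$. For every multiplicative function $\Lambda$,
$$\Gs(\pi,\Lambda) = \varepsilon_{\bG} |G|_p \prod_{a \text{ ordinary}} \frac{s_{\lambda_a'}\bigl(Y_a^{(z_a)}\bigr)}{s_{\lambda_a'}\bigl(\one^{(z_a)}\bigr)} \prod_{a \text{ exceptional}} \frac{\Delta_{\Sigma_a}(X_a,Y_a)}{\Delta_{\Sigma_a}(0,\one)},$$
where $z_a = \epsilon_a q^{d_a}$. All the denominators are non-zero.
\end{theorem}

\begin{proof}
By \eqref{eq:torus} and Section \ref{subsubsec:centralizers}, each of $K(w)$, $|T_w|$ and $\varepsilon_{\bT_w}$ is a product over the cycles of $w$. So the numerator and the denominator in Proposition \ref{prop:average} both factor over the orbits $a$. Comparing \eqref{eq:torus} with \eqref{eq:y-ordinary} and \eqref{eq:y-exceptional}, we see that the denominator is obtained from the numerator by substituting $X_a = 0$ and $Y_a = \one$ for all $a$. It therefore suffices to compute each factor of the numerator up to a constant independent of $X_a$ and $Y_a$.

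For exceptional $a$, this is Lemma \ref{lem:laplace}. For ordinary $a$, a cycle of length $k$ contributes
$$\frac{-\epsilon_a^k\, p_k(Y_a)}{q^{d_a k} - \epsilon_a^k} = -\frac{p_k(Y_a)}{z_a^k - 1} = -z_a^{-k}\, p_k\bigl(Y_a^{(z_a)}\bigr)$$
to $K(w)/|T_w|$. Since $m_{\rho_a} = \pm\chi^{\lambda_a}$, identity \eqref{eq:frobenius-a} shows that the factor at $a$ is
$$\pm\, m_a!\, z_a^{-m_a}\, s_{\lambda_a'}\bigl(Y_a^{(z_a)}\bigr).$$
The non-vanishing follows from Proposition \ref{prop:average}.
\end{proof}

\begin{remark}
Suppose that every $X_a$ is $0$ and every $Y_a$ is a single number $y_a$. By homogeneity, $\Gs(\pi,\Lambda) = \varepsilon_{\bG}|G|_p \prod_a y_a^{m_a}$, which does not depend on $\rho$. The trace produces two numbers for each orbit, and this is the reason that $\Gs(\pi,\psi)$ varies inside a Lusztig series.
\end{remark}

\subsection{The trace}\label{subsec:trace}

Define $\Lambda(\sum_i [x_i]) = \psi(\sum_i x_i)$ if $\bG \ne \Un_n$, and $\Lambda(\sum_i [t_i]) = \psi(\sum_i (t_i + t_i^{-1}))$ if $\bG = \Un_n$. Then $\psi(\tr g) = \kappa_G \Lambda(\dv g)$, and in all cases
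\begin{equation}\label{eq:twisted-kloosterman}
K_k^{\delta}(\alpha) = \sum_{t \in C_k^{\delta}} \theta_{\alpha}(t)\, \psi_k(t + t^{-1}).
\end{equation}
The following proposition is proved in Appendix \ref{appendix}. Together with Theorem \ref{thm:main}, it gives Theorem \ref{thm:intro}.

\begin{proposition}\label{prop:kloosterman}
For this $\Lambda$, the specializations are as follows.
\begin{enumerate}
\item If $a \ni \alpha$ is ordinary, then $Y_a = \{y_1, y_2\}$, where $|y_1| = |y_2| = q^{d_a/2}$ and
$$y_1 + y_2 = -\epsilon_a K_{d_a}^{\epsilon_a}(\alpha), \qquad y_1 y_2 = \theta_{\alpha}(-1)\, q^{d_a}.$$
Here $\theta_{\alpha}$ is the character of $C_{d_a}^{\epsilon_a}$.
\item If $a = \{1\}$ is exceptional, then $X_a = 0$ and $Y_a = \{\omega_1, \omega_2\}$, where $\omega_1 + \omega_2 = -K$ and $\omega_1 \omega_2 = q$. For unitary groups, the orbit $\{1\}$ has the same $Y_a$.
\item If $q$ is odd and $a = \{-1\}$ is exceptional, then $X_a = \{\tau\psi(-2)\}$ and $Y_a = \{\tau\psi(2)\}$. Here $\tau = -\sum_{x \in \F^{\times}} \eta(x)\psi(x)$, and $\eta$ is the quadratic character of $\F^{\times}$.
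\end{enumerate}
\end{proposition}

\subsection{Unipotent representations}\label{subsec:unipotent}

A unipotent representation $\pi$ has the Lusztig parameter $(1,\rho)$, where $\rho$ has the same label as $\pi$.

\subsubsection{The trivial representation}

As a first example, we put the sums studied by Kim and Lee in closed form. Define the homogeneous Rogers--Szeg\H{o} polynomial
$$h_n(y_1,y_2;z) = \sum_{j=0}^{n} \qbin{n}{j}{z} y_1^j y_2^{n-j}.$$

\begin{corollary}\label{cor:trivial}
Let $z = -q$ if $\bG = \Un_n$, and let $z = q^2$ otherwise. Then
$$\sum_{g \in G} \psi(\tr g) = \kappa_G\, \varepsilon_{\bG} |G|_p\, h_n(\omega_1, \omega_2; z).$$
\end{corollary}

\begin{proof}
Put $Y = \{\omega_1,\omega_2\}$. By Euler's identity, $e_j(\one^{(z)}) = z^j/\prod_{i=1}^j (z^i - 1)$. It follows that
$$\frac{e_n(Y^{(z)})}{e_n(\one^{(z)})} = h_n(\omega_1,\omega_2;z),$$
which proves the unitary case. In the other cases $X = 0$, so $A = q^{-2}Y^{(q^2)}$ and $B = qA$. In types $B$ and $C$, the symbol is $(\{n\},\emptyset)$ and $\Delta_{\Sigma} = e_n(A)$. For $\SO_{2n}^{\epsilon}$, the symbol is $(\{n\},\{0\})$ or $(\{0,n\},\emptyset)$ according as $\epsilon = 1$ or $-1$, and $\Delta_{\Sigma} = \pm(1 + \epsilon q^n)\, e_n(A)$. In each case, the ratio in Theorem \ref{thm:main} is the one displayed above.
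\end{proof}

\subsubsection{Cuspidal unipotent representations}

Let $\bG$ be $\Sp_{2n}$ or $\SO_{2n+1}$, and let $\Sigma$ be a symbol of rank $n$ and defect $2r+1$. The corresponding representation lies in the Harish-Chandra series of the cuspidal unipotent representation in rank $r(r+1)$, and it is cuspidal exactly when $n = r(r+1)$, see \cite{Lu77}. Put
$$P_{\Sigma}(y_1,y_2) = \frac{\Delta_{\Sigma}(0,\{y_1,y_2\})}{\Delta_{\Sigma}(0,\one)}.$$
By \eqref{eq:laplace}, this is a symmetric homogeneous polynomial of degree $n$. By definition $P_{\Sigma}(1,0) = 1$.

\begin{theorem}\label{thm:cuspidal}
The polynomial $P_{\Sigma}$ is divisible by
$$Q_r(y_1,y_2) = \prod_{j=0}^{r-1} \Bigl((y_1 - q^{2j+1}y_2)(y_1 - q^{-2j-1}y_2)\Bigr)^{r-j}.$$
If $n = r(r+1)$, then $P_{\Sigma} = Q_r$, and the cuspidal unipotent representation $\pi$ satisfies
$$\Gs(\pi,\psi) = \kappa_G\, q^{n^2} \prod_{j=0}^{r-1} \left(K^2 - (q^{j+1} + q^{-j})^2\right)^{r-j}.$$
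\end{theorem}

\begin{proof}
Here $u = v+1$ and $|Z^-| = v - r$. Fix $0 \le j < r$, and specialize to $y_2 = 1$ and $y_1 = q^{2j+1}$. Then
\begin{align*}
A &= \{q^{2j-1}, q^{2j-3}, \dots\} \cup \{q^{-2}, q^{-4}, \dots\},\\
B &= \{q^{2j}, q^{2j-2}, \dots\} \cup \{q^{-1}, q^{-3}, \dots\}.
\end{align*}
Both multisets contain each negative power of $q$ once. Write $E_A(x) = \sum_k e_k(A)x^k$, and define $E_B(x)$ similarly. It follows that $f E_A = g E_B$, where
$$f(x) = \prod_{l=0}^{j} (1 + q^{2l}x), \qquad g(x) = \prod_{l=1}^{j} (1 + q^{2l-1}x).$$

Identify $\C^u \oplus \C^v$ with the space of pairs of polynomials $(F_1, F_2)$ of degrees less than $u$ and $v$, respectively. The matrix in \eqref{eq:delta} sends $(F_1,F_2)$ to the vector whose $i$-th entry is the coefficient of $x^{b_i}$ in $F_1 E_A + \sigma_i F_2 E_B$. The pairs
$$(x^l f,\, -x^l g), \qquad 0 \le l < v - j,$$
satisfy the degree bounds and are linearly independent. Their images vanish in every coordinate with $\sigma_i = 1$, so they lie in a space of dimension $v - r$. Hence the kernel of the matrix has dimension at least $r - j$.

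The entries of the matrix are polynomials in $y_1$, so its determinant vanishes to order at least $r-j$ at $y_1 = q^{2j+1}$. By homogeneity and symmetry, $Q_r$ divides $P_{\Sigma}$.

The degree of $Q_r$ is $r(r+1)$, and $Q_r(1,0) = 1$. So $P_{\Sigma} = Q_r$ when $n = r(r+1)$. In this case $n$ is even, so $\varepsilon_{\bG}|G|_p = q^{n^2}$. The last formula now follows from Theorem \ref{thm:intro} and
$$(\omega_1 - q^{2j+1}\omega_2)(\omega_1 - q^{-2j-1}\omega_2) = K^2 - q\,(2 + q^{2j+1} + q^{-2j-1}) = K^2 - (q^{j+1} + q^{-j})^2. \qedhere$$
\end{proof}

\begin{example}
For $\Sp_4(\F)$, the trivial representation has Gauss sum $q^4(K^2 + q^3 - q)$. The cuspidal unipotent representation has Gauss sum $q^4(K^2 - (q+1)^2)$.
\end{example}

\subsection{The size of the Gauss sum}\label{subsec:size}

Square-root cancellation would give $\Gs(\pi,\psi)$ the size $q^{\dim \bG/2}$. The next result measures the excess. Let $U_l$ be the Chebyshev polynomial defined by $U_l(\cos\phi) = \sin((l+1)\phi)/\sin\phi$.

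\begin{theorem}\label{thm:size}
Suppose that $m_a = 0$ for every exceptional orbit $a$, which is automatic for $\bG = \Un_n$. For each ordinary orbit $a \ni \alpha$, put $c_a = |K_{d_a}^{\epsilon_a}(\alpha)|/(2q^{d_a/2})$, and let
$$e(\pi) = \sum_a d_a \sum_{i \ge 1} \lfloor i/2 \rfloor\, \lambda'_{a,i}.$$
Then
$$|\Gs(\pi,\psi)| = q^{\dim \bG/2 + e(\pi)} \Bigl( \prod_a \prod_{i \ge 1} \bigl|U_{\lambda'_{a,2i-1} - \lambda'_{a,2i}}(c_a)\bigr| + O(q^{-1}) \Bigr),$$
with an implied constant depending only on $n$. Moreover, $e(\pi) = 0$ exactly when $\rho$ is the Steinberg character of $H$.
\end{theorem}

\begin{proof}
Fix $a$, and write $\nu = \lambda_a'$, $t = z_a^{-1}$ and $Y_a = q^{d_a/2}\{x_1,x_2\}$, so that $|x_1| = |x_2| = 1$. Expand
$$s_{\nu}(x_1,\, x_2,\, tx_1,\, tx_2,\, t^2x_1,\, t^2x_2, \dots)$$
as a sum over semistandard tableaux. Every entry in row $i$ is at least $i$. So the degree of a tableau in $t$ is at least $\sum_i \lfloor (i-1)/2 \rfloor \nu_i$. Equality holds exactly when, for every $i$, rows $2i-1$ and $2i$ contain only the entries $2i-1$ and $2i$. The number of tableaux of degree $l$ is bounded by a polynomial in $l$, and $|t| \le 1/2$. The Schur function therefore equals
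$$t^{\sum_i \lfloor (i-1)/2 \rfloor \nu_i} \Bigl( \prod_i s_{(\nu_{2i-1},\nu_{2i})}(x_1,x_2) + O(|t|) \Bigr).$$
By Proposition \ref{prop:kloosterman}, $|s_{(k,l)}(x_1,x_2)| = |U_{k-l}(c_a)|$.

The corresponding denominator is $s_{\nu}(1,t,t^2,\dots) = t^{\sum_i (i-1)\nu_i} \prod_h (1-t^h)^{-1}$, where $h$ runs over the hook lengths of $\nu$ \cite[Chapter I, Section 3, Example 2]{Ma95}. Now use Theorem \ref{thm:main} and the identities
$$(i-1) - \lfloor (i-1)/2 \rfloor = \lfloor i/2 \rfloor, \qquad |G|_p \prod_a q^{d_a m_a/2} = |G|_p\, q^{n/2} = q^{\dim \bG/2}.$$
Finally, $e(\pi) = 0$ means that every $\lambda_a'$ has a single row, that is, $\lambda_a = (1^{m_a})$.
\end{proof}

\appendix

\section{Evaluation of the one-variable sums}\label{appendix}

In this appendix we prove Proposition \ref{prop:kloosterman}. The sums \eqref{eq:twisted-kloosterman} are Kloosterman sums, Sali\'e sums and their unitary analogues, and the facts below are classical. See \cite{CS99} for the unitary analogues. We include proofs in order to fix the signs.

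\subsection{Ordinary orbits}\label{subsec:app-ordinary}

Let $\alpha \in C_d^{\epsilon}$ be arbitrary, and put $Q = q^d$. Let $\bT$ be the one-dimensional torus over $\F_d$ with group of points $C_d^{\epsilon}$. By Section \ref{subsec:tori}, the sum $S_k = K_{dk}^{\epsilon^k}(\alpha)$ is the sum over $\bT(\F_{dk})$ of the trace function of a fixed sheaf of rank one. This sheaf is the tensor product of a tame character sheaf and the Artin--Schreier sheaf of $t + t^{-1}$. It has Swan conductor $1$ at each of the two missing points. By \cite{We48, De77},
$$S_k = -(\beta_1^k + \beta_2^k), \qquad |\beta_1| = |\beta_2| = Q^{1/2}.$$

We compute $\beta_1\beta_2 = (S_1^2 + S_2)/2$. This is a sum over the Frobenius-stable unordered pairs $\{t, \nu/t\}$ of points of $\bT$, where $\nu \in C_d^{\epsilon}$, and such a pair contributes
$$\theta_{\alpha}(\nu)\, \psi_d\bigl((1 + \nu^{-1})(t + \nu/t)\bigr).$$
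For fixed $\nu$, the pairs are the $\F_d$-points of the quotient of $\bT$ by $t \mapsto \nu/t$. This quotient is an affine line, with coordinate $t + \nu/t$ over $\overline{\F}$. If $\nu \ne -1$, the argument of $\psi_d$ is a coordinate defined over $\F_d$, and the contributions sum to zero. If $\nu = -1$, the argument vanishes. Hence $\beta_1\beta_2 = \theta_{\alpha}(-1)Q$. Taking $y_i = \epsilon\beta_i$ proves part (1).

\subsection{The orbit of $1$}

Every $x \in \F_k$ has exactly two preimages under $t \mapsto t + t^{-1}$ in the disjoint union of $C_k^{+}$ and $C_k^{-}$. Thus
$$K_k^{+}(1) + K_k^{-}(1) = 2\sum_{x \in \F_k} \psi_k(x) = 0.$$
By Section \ref{subsec:app-ordinary} with $d = \epsilon = \alpha = 1$, we have $K_k^{+}(1) = -(\omega_1^k + \omega_2^k)$. So $K_k^{\delta}(1) = -\delta(\omega_1^k + \omega_2^k)$, which proves part (2).

\subsection{The orbit of $-1$}

Let $q$ be odd, and let $\eta_k$ be the quadratic character of $\F_k$, with $\eta_k(0) = 0$. The character $\theta = \theta_{-1}$ is the quadratic character of $C_k^{\delta}$.

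Let $t \in C_k^{\delta}$, put $x = t + t^{-1}$, and choose $\gamma \in \overline{\F}$ with $\gamma^2 = t$. Then $\gamma^{q^k} = \theta(t)\gamma^{\delta}$, and so
$$(\gamma + \gamma^{-1})^{q^k} = \theta(t)(\gamma + \gamma^{-1}).$$
Since $(\gamma + \gamma^{-1})^2 = x + 2$, we get $\theta(t) = \eta_k(x+2)$ for $t \ne -1$. Also $\theta(-1) = \delta\eta_k(-1)$. The number of $t \in C_k^{\delta}$ above a given $x$ is $1 + \delta\eta_k(x^2-4)$. Therefore, for every $x \in \F_k$,
$$\sum_{\substack{t \in C_k^{\delta}\\ t + t^{-1} = x}} \theta(t) = \eta_k(x+2) + \delta\eta_k(x-2).$$
The Hasse--Davenport relation gives $\sum_x \eta_k(x)\psi_k(x) = -\tau^k$. Hence
$$K_k^{\delta}(-1) = -\bigl(\tau\psi(-2)\bigr)^k - \delta\bigl(\tau\psi(2)\bigr)^k,$$
which proves part (3).

\end{document}
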